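\documentclass[aps,10pt,prd,preprint,nofootinbib]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cF}{{\cal F}}

\begin{document}

\title{Cosmological invariance under all invertible transformations of the metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure disformal transformation acts in cosmology as a rescaling of time and leaves the cosmological perturbations invariant. Many invertible transformations with higher derivatives are now known, but they have not been classified, and their effect has been studied one ansatz at a time. Here we treat every local covariant transformation of the metric and of scalar and vector fields that has a local inverse, with any dependence on the curvature and any finite number of derivatives. We prove that on a background with two commuting, reflection-symmetric Killing directions it can only multiply the metric along them by a common factor. It follows that linear tensor perturbations are exactly invariant at all times and wavelengths, and that linearly polarized plane waves are invariant at any amplitude. On superhorizon scales, when the shear has fixed axes, every such transformation reduces non-linearly to a rescaling of time and a conformal factor, with no attractor assumption. We also show that the quadratic action of the graviton is frame independent, and that the quintic Horndeski interaction cannot be removed by an invertible transformation of any order.
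\end{abstract}

\maketitle

\section{Introduction}

Inflation and dark energy are most often modelled by a scalar field interacting with gravity, and a theory of this kind does not single out one metric. One may use the metric in which gravity looks simplest or the one to which matter couples. Before comparing with data, one has to know which quantities depend on this choice.

For conformal transformations the answer is well established \cite{Makino,Deruelle,Gong}. The next case is Bekenstein's disformal transformation \cite{Bekenstein},
\begin{align}
\bar g_{\mu\nu}=G(\phi,X)g_{\mu\nu}+F(\phi,X)\phi_{,\mu}\phi_{,\nu}\,,\qquad
X=-\tfrac12 g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}\,,
\label{eq:bek}
\end{align}
whose effect on linear perturbations was studied in \cite{Creminelli,Minamitsuji14,Tsujikawa}. Dom\`enech, Naruko and Sasaki \cite{DNS} showed that for $G=1$ it changes only the lapse of the comoving slicing. It then amounts to a rescaling of time, and the perturbations are invariant to all orders. An $X$-dependent conformal factor, several fields and further observables were treated in \cite{Motohashi,Watanabe,Chiba}.

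Since then it has become clear that \eqref{eq:bek} is only one of many changes of frame. An invertible transformation preserves the number of degrees of freedom \cite{Domenech15,TMSK}, and invertible transformations with second and higher derivatives have been constructed \cite{TMM,Takahashi,Babichev24} and used to build new theories \cite{GDH,Michiwaki}. In the opposite direction, Babichev et al.\ derived invertibility criteria and ruled out a simple extension of \eqref{eq:bek} by a term $\nabla_\mu\nabla_\nu\phi$ \cite{Babichev19,Babichev21}. Conformal factors depending on the Ricci scalar were recently ruled out as well \cite{Pereira}.

The invariance of perturbations has been checked for particular families. Alinea and Kubota \cite{Alinea} found that linear tensor modes are unchanged by terms built from $X_{,\mu}$ (see also \cite{GDH}). For a larger family, Minamitsuji \cite{Minamitsuji21} found that they change by a term proportional to their time derivative, so that invariance requires the mode to be conserved. The general argument of Bordin et al.\ \cite{Bordin} likewise applies at late times, once all derivatives of the perturbations have decayed. To our knowledge, it has remained open what can be said about an arbitrary invertible transformation inside the horizon or away from an attractor.

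In this work we make no ansatz. We assume only that the transformation is local and covariant and has a local inverse, and we obtain the following.
\begin{itemize}
\item[(i)] Linear tensor perturbations are exactly invariant, at all times and wavelengths. For a single scalar field on a flat background, the tensor and vector modes are the complete set of linear invariants.
\item[(ii)] On superhorizon scales, for shear with fixed axes, the transformation is a rescaling of time combined with a conformal factor, to all orders in perturbations. The picture of \cite{DNS} is therefore forced by invertibility.
\item[(iii)] Plane gravitational waves of any wavelength are invariant to all orders if linearly polarized, and through fourth order for any polarization.
\item[(iv)] The quadratic action of the graviton is invariant, and the quintic Horndeski interaction cannot be transformed away.
\end{itemize}
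All four follow from one identity, Eq.~\eqref{eq:main}. Its proof joins two familiar ideas. One is that invertibility restricts the highest derivatives of the linearized transformation \cite{Babichev19,Babichev21,Pereira}. The other is that a constant tensor mode is a linear change of coordinates, as in Weinberg's construction of adiabatic modes \cite{Weinberg}.

We prove the identity and derive (i)--(iii) in section \ref{sec:inv}. Section \ref{sec:action} deals with the action and the existence of an Einstein frame, and section \ref{sec:frame} with matter and propagation speeds. We conclude in section \ref{sec:concl}. The appendices give examples showing that the assumptions are needed, and an application to black holes.

\section{Invertible transformation\label{sec:inv}}

Let $\Phi$ stand for a four-dimensional metric of signature $(-+++)$ together with any finite number of scalar fields $\phi^I$ and one-forms $W^J_\mu$. We consider transformations
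\begin{align}
\bar\Phi(x)={\cal T}\bigl(\Phi(x),\pa\Phi(x),\dots,\pa^r\Phi(x)\bigr)\,,
\label{eq:T}
\end{align}
where $\bar\Phi$ is a set of fields of the same type, $r$ is finite, and ${\cal T}$ is smooth on an open set of values of its arguments. All statements refer to configurations in this domain. We require \eqref{eq:T} to be \textit{covariant}, meaning that it commutes with all changes of coordinates, reflections included. Any smooth tensorial expression in the fields, the Riemann tensor and their covariant derivatives is allowed.

We call the transformation \textit{invertible} if it has an inverse of the same kind, whose order may be any finite number. This is the notion used in \cite{TMSK,TMM,Takahashi,Babichev24}: the original fields are recovered without solving a differential equation. No action or field equation is used in this section.

Linearizing about a configuration $\Phi$ gives $\delta\bar\Phi=\cJ\,\delta\Phi$, where $\cJ$ is a matrix of differential operators. The inverse gives a similar matrix $\cJ'$, and by the chain rule
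\begin{align}
\cJ'\cJ=\cJ\cJ'=1\,.
\label{eq:JJ}
\end{align}
Covariance implies that $\bar\Phi$ has all the symmetries of $\Phi$ and that $\cJ$ and $\cJ'$ commute with them. Applied to the flow of an arbitrary vector field $\xi$, it also gives
\begin{align}
\cJ\,(\pounds_\xi\Phi)=\pounds_\xi\bar\Phi\,.
\label{eq:Lie}
\end{align}

\subsection{Symmetric background\label{subsec:sym}}

Take coordinates $(u^0,u^1,x,y)$ and fields that are invariant under translations of $x$ and $y$ and under each of the reflections $x\to-x$ and $y\to-y$. The general such configuration is
\begin{align}
ds^2=q_{ab}(u)\,du^adu^b+f_1(u)\,dx^2+f_2(u)\,dy^2\,,\qquad
\phi^I=\phi^I(u)\,,\qquad W^J=W^J_a(u)\,du^a\,.
\label{eq:sym}
\end{align}
The argument is local, so $x$ or $y$ may be an angle or a time. The barred fields have the same symmetries and hence the same form. Our central result is that \textit{for every invertible transformation and every configuration \eqref{eq:sym} there is a function $G(u)\neq0$ such that}
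\begin{align}
\bar f_1=G f_1\,,\qquad \bar f_2=G f_2\,,\qquad \delta\bar g_{xy}=G\,\delta g_{xy}\,.
\label{eq:main}
\end{align}
\textit{The last equality holds for any linear perturbation whose only component is $\delta g_{xy}(u)$, and no other barred component is then excited.} The proof has three steps.

\paragraph{A sector with one field.}
Consider perturbations that are independent of $x$ and $y$ and odd under both reflections. A non-zero component must carry one index $x$ and one index $y$, so the only possibility is $\delta g_{xy}=\chi(u)$. Since $\cJ$ and $\cJ'$ commute with the symmetries, they preserve this sector. They act on it as scalar differential operators $P$ and $Q$ in the variables $u^a$, with smooth coefficients, and \eqref{eq:JJ} gives
\begin{align}
\bar\chi=P\chi\,,\qquad QP=1\,.
\label{eq:QP}
\end{align}

\paragraph{Invertibility.}
Equation \eqref{eq:QP} implies that $P$ contains no derivatives. To see this, let $p$ be the highest order at which $P$ has a coefficient that is not identically zero, and suppose $p\geq1$. Restrict to an open set where this coefficient does not vanish. On that set $Q\neq0$. Let $q\geq0$ be its order there, and choose a point of the set where one of its coefficients of order $q$ is non-zero. At this point the principal symbols of $P$ and $Q$ are non-zero polynomials, and so is their product. Hence $QP$ contains derivatives of order $p+q\geq1$, contradicting $QP=1$. Therefore $P$ is multiplication by a function, which we call $G(u)$.

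\paragraph{Covariance.}
The vector fields $y\,\pa_x$ and $x\,\pa_y$ leave the scalars and one-forms in \eqref{eq:sym} unchanged. They generate two perturbations in our sector,
\begin{align}
\xi=y\,\pa_x:\quad\chi=f_1\,,\qquad\qquad \xi=x\,\pa_y:\quad\chi=f_2\,.
\end{align}
The same is true in the barred frame, so \eqref{eq:Lie} reads $Pf_1=\bar f_1$ and $Pf_2=\bar f_2$. With $P=G$ this is \eqref{eq:main}, and $G\neq0$ because $\bar g$ is non-degenerate. This completes the proof.

The first step is essential. A matrix of differential operators can be invertible and still contain derivatives, as a triangular matrix with unit diagonal shows. This is why invertible transformations with higher derivatives exist at all. The symmetries leave $\chi$ with no other field to mix with.

\subsection{Cosmological perturbations\label{subsec:lin}}

Consider a Friedmann-Lema\^itre-Robertson-Walker (FLRW) background, $ds^2=-N_0^2dt^2+a^2\Omega_{ij}dx^idx^j$, with all fields homogeneous and isotropic. Its image has the same symmetries, and we write
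\begin{align}
\bar a^2=G_0(t)\,a^2\,,\qquad \bar N_0^2=G_0(t)\,\alpha_0^2(t)\,N_0^2\,.
\label{eq:bg}
\end{align}
Barred perturbations are defined relative to this background, in the same coordinates.

\paragraph{Tensor modes.}
Let $\delta g_{ij}=a^2\gamma_{ij}$ be transverse and traceless, with $\Omega_{ij}$ flat, closed or open. We show that \textit{for every invertible transformation}
\begin{align}
\bar\gamma_{ij}(t,\bm x)=\gamma_{ij}(t,\bm x)\,,
\label{eq:tensor}
\end{align}
\textit{and no other perturbation is generated.}

Each component of $\delta\bar\Phi$ is a finite sum of terms $\pa_t^mD_{k_1}\cdots D_{k_l}\gamma_{ij}$ contracted with homogeneous $O(3)$-invariant tensors, where $D_i$ is the covariant derivative of $\Omega_{ij}$. Such tensors are sums of products of $\Omega_{ij}$ \cite{Weyl}. Commuting two derivatives on a space of constant curvature gives terms of the same type with fewer derivatives. By induction on $l$, we may thus discard all terms in which an index of $\gamma_{ij}$ is contracted, since they reduce to its trace or divergence. The only output left is
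\begin{align}
\bar\gamma_{ij}=\sum_{m,l}c_{ml}(t)\,\pa_t^m\Delta^l\gamma_{ij}\,,\qquad \Delta=D^kD_k\,.
\label{eq:poly}
\end{align}

To find the coefficients, write the spatial metric as $d\rho^2+s^2dx^2+c^2dy^2$, with $(s,c)=(1,1)$, $(\sin\rho,\cos\rho)$ or $(\sinh\rho,\cosh\rho)$. The background is then of the form \eqref{eq:sym}. Any $\gamma_{xy}(t,\rho)$ is traceless. It is also transverse, because its divergence would be a one-form independent of $x,y$ and odd under both reflections. For these modes \eqref{eq:main} gives $\bar a^2\bar\gamma_{xy}=G_0a^2\gamma_{xy}$, that is, $\bar\gamma_{xy}=\gamma_{xy}$. Acting on them, the operators $\pa_t^m\Delta^l$ have the distinct leading terms $\pa_t^m\pa_\rho^{2l}$ and are linearly independent. Hence $c_{00}=1$ and all other $c_{ml}$ vanish, which proves \eqref{eq:tensor}.\footnote{On a flat background \eqref{eq:tensor} also holds if ${\cal T}$ contains the Levi-Civita tensor. Among perturbations depending on $(t,z)$, those of helicity $+2$ about the $z$ axis are described by one complex function, so the argument after \eqref{eq:QP} applies. A constant mode is a linear change of coordinates, and \eqref{eq:Lie} sets the multiplier to one. The same holds for helicity $-2$.}

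In particular, the change $\bar\gamma_{ij}-\gamma_{ij}\propto\dot\gamma_{ij}$ found in \cite{Minamitsuji21} can occur only for non-invertible transformations (see appendix \ref{app:examples}).

\paragraph{Vector modes.}
In the rest of this subsection we take a flat background and a single scalar field with $\dot\phi\neq0$ and $\bar\phi=\phi$. In the comoving slicing,
\begin{align}
ds^2={}&-N_0^2(1+2n)\,dt^2+2a^2(\pa_i\beta+\beta_i)\,dt\,dx^i\notag\\
&+a^2\bigl[(1+2\zeta)\delta_{ij}+2\pa_i\pa_jE+\pa_iE_j+\pa_jE_i+\gamma_{ij}\bigr]dx^idx^j\,,
\end{align}
with $\beta_i$ and $E_i$ transverse. The quantities invariant under spatial gauge transformations are $n$, $\zeta$, $\sigma=\dot E-\beta$, $\sigma_i=\dot E_i-\beta_i$ and $\gamma_{ij}$. By symmetry, $\cJ$ does not mix the scalar, vector and tensor parts of a mode with $\bm k\neq0$.

Consider perturbations that depend on $(t,z)$ and are odd under $x\to-x$ and even under $y\to-y$. They form a two-dimensional one-form $v=(\delta g_{tx}dt+\delta g_{zx}dz)/a^2$, whose curl is $\omega=\pa_tv_z-\pa_zv_t=\pa_z\sigma_x$. A gradient $v=d\xi$ is a gauge mode, so \eqref{eq:Lie} gives $\bar v=d\xi$ and $\bar\omega=0$. A differential operator that annihilates all gradients acts only through the curl, by the Poincar\'e lemma applied to Taylor polynomials. Thus $\bar\omega=P_V\omega$ for a scalar differential operator $P_V$, and likewise $\omega=Q_V\bar\omega$. As $\omega$ is arbitrary, $Q_VP_V=1$. Hence $P_V$ is multiplication by a function, which by homogeneity depends only on $t$.

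To fix this function, take $v=v_z(t)\,dz$. Equation \eqref{eq:main} for the pair $(x,z)$ gives $\bar v=v$. Therefore $P_V=1$, and
\begin{align}
\bar\sigma_i=\sigma_i\,.
\end{align}

\paragraph{Scalar modes.}
The action of $\cJ$ on the amplitudes $(n,\beta,\zeta,E)$ of a mode $e^{i\bm k\cdot\bm x}$ depends only on $k=|\bm k|$. Averaging over the directions of $\bm k$ in a plane, we may replace the mode by $J_0(k\rho)$ in cylindrical coordinates $(\rho,\theta,z)$. The perturbed configuration is then exactly of the form \eqref{eq:sym}, with $(x,y)=(\theta,z)$. By \eqref{eq:main} the ratio
\begin{align}
\frac{g_{\theta\theta}}{\rho^2g_{zz}}=1+\frac{2E}{\rho}\,\pa_\rho J_0(k\rho)+(\text{second order})
\end{align}
is the same in both frames, so $\bar E=E$.

The difference $\bar E_i-E_i$ can be removed by a spatial gauge transformation. After this, the two spatial metrics differ only by an overall factor $G$, and $\bar g_{\mu\nu}-Gg_{\mu\nu}$ has no purely spatial components. \textit{To first order and up to a gauge transformation, every invertible transformation therefore has the disformal form}
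\begin{align}
\bar g_{\mu\nu}=G\,g_{\mu\nu}+2\phi_{,(\mu}V_{\nu)}\,,\qquad \bar\zeta=\zeta+\frac{\delta G}{2G_0}\,,
\label{eq:lindis}
\end{align}
\textit{for some $V_\mu$.} A conformal change of the spatial metric was imposed in \cite{Takahashi} to allow a consistent coupling to fermions. At linear order it is already a consequence of invertibility.

There are no further linear invariants. Regard $t$ as a function of $\phi$, so that the lapse $N$ is a function of $\phi$ and $X$. Each of the following changes of the lapse, spatial metric or shift, with the other two fixed, is covariant and invertible:
\begin{align}
\bar N=N^2/N_0\,,\qquad \bar h_{ij}=(N/N_0)^2h_{ij}\,,\qquad \bar N^i=N^i+h^{ij}\pa_j\ln N\,.
\end{align}
They preserve the background and act as $n\to2n$, $\zeta\to\zeta+n$ and $\sigma\to\sigma-n/a^2$, respectively. Suppose that $O_1n+O_2\zeta+O_3\sigma$, with $O_i$ linear operators, is invariant for all perturbations. Then $O_1n=O_2n=O_3(n/a^2)=0$ for every $n$, and all the $O_i$ vanish.

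\subsection{Non-linear considerations\label{subsec:NL}}

Equation \eqref{eq:main} places no restriction on the size of $f_1/f_2-1$. It therefore gives non-linear results, both outside and inside the horizon.

\paragraph{Superhorizon scales.}
Consider first a diagonal Bianchi I configuration, $ds^2=-N^2dt^2+\sum_ia_i^2(dx^i)^2$, where all fields depend only on $t$ and the one-forms have no spatial components. It has the form \eqref{eq:sym} for each pair of axes, so that $\bar a_1/a_1=\bar a_2/a_2=\bar a_3/a_3$. Thus \textit{every invertible transformation acts as}
\begin{align}
d\bar s^2=G\left(-\alpha^2N^2dt^2+h_{ij}dx^idx^j\right)\,,
\label{eq:bianchi}
\end{align}
\textit{that is, as the rescaling of time $d\bar t=\alpha\,dt$ followed by a conformal transformation.} The signature makes $G$ and $\alpha^2$ positive. By covariance, \eqref{eq:bianchi} holds for any $h_{ij}(t)$ that can be diagonalized by a constant linear change of coordinates. We then say that the shear has fixed axes.

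This condition is usually supplied by the dynamics. At one instant $h_{ij}$ and $\dot h_{ij}$ can always be diagonalized together. Suppose that the theory is parity invariant and that these data, with those of the scalar fields, determine a unique homogeneous solution. The solution then inherits the three reflection symmetries and stays diagonal.

Now let the fields depend on $(t,\epsilon\bm x)$, as in the gradient expansion \cite{Lyth}, with vanishing shift and $W^J_i=O(\epsilon)$. Write
\begin{align}
h_{ij}=a^2e^{2\zeta}(e^{\gamma})_{ij}\,,\qquad \gamma_{ii}=0\,,
\end{align}
on the uniform slices of a scalar field that the transformation leaves unchanged. Since ${\cal T}$ is a smooth function of finitely many derivatives, $\bar\Phi$ equals, up to $O(\epsilon)$, the transform of the homogeneous configuration obtained by freezing $\epsilon\bm x$. If the shear has fixed axes at each position (they may vary from place to place), \eqref{eq:bianchi} gives
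\begin{align}
\bar\gamma_{ij}=\gamma_{ij}+O(\epsilon)\,,\qquad
\bar\zeta=\zeta+\frac12\ln\frac{G}{G_0}+O(\epsilon)\,,
\label{eq:super}
\end{align}
to all orders in $\zeta$ and $\gamma_{ij}$. Neither of them has to be conserved, and entropy perturbations may be present.

For $G=1$ we recover the invariance found in \cite{DNS}. In the adiabatic limit, the lapse and the scalars take their background values and $\zeta$ and $\gamma_{ij}$ are constant in time. The frozen configuration is then the background in different linear coordinates, so $G=G_0$ and $\bar\zeta=\zeta$. This last statement does not need invertibility and agrees with \cite{Motohashi,Watanabe,Bordin}. What \eqref{eq:super} adds is that, away from this limit, the whole frame dependence of the spatial metric is still contained in one function.

\paragraph{Plane waves.}
Let $u^a=(t,z)$ and
\begin{align}
ds^2=q_{ab}\,du^adu^b+b^2(e^\gamma)_{AB}\,dx^Adx^B\,,\qquad
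\gamma=\begin{pmatrix}\gamma_+&\gamma_\times\\ \gamma_\times&-\gamma_+\end{pmatrix}\,,
\end{align}
with $x^A=(x,y)$ and the other fields as in \eqref{eq:sym}. All functions of $u$ are arbitrary, so plane-symmetric scalar perturbations of any size are included. This form is characterized by translations and the symmetry $x^A\to-x^A$, and the transformation preserves it. For a linearly polarized wave we can set $\gamma_\times=0$ by a rotation. Then $f_1/f_2=e^{2\gamma_+}$, and \eqref{eq:main} gives
\begin{align}
\bar\gamma_+(t,z)=\gamma_+(t,z)\,,\qquad\bar\gamma_\times=0\,,
\label{eq:plane}
\end{align}
\textit{exactly, for any amplitude and wavelength.}

For general polarization put $w=\gamma_++i\gamma_\times$, and let ${\cal D}=\bar w-w$ be its change between the frames. With the other fields fixed, ${\cal D}$ is a smooth function of the variables $w_M=\pa_Mw$, where $M$ is a multi-index, and of their complex conjugates $w_M^*$. It vanishes for real $w$ by \eqref{eq:plane}.

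Its first derivatives vanish for real $w$ as well. Indeed, a variation $\delta\gamma_\times$ about a real $w$ changes only $g_{xy}$, by $b^2(\sinh\gamma_+/\gamma_+)\,\delta\gamma_\times$. Equation \eqref{eq:main}, with $\bar b^2=Gb^2$, then gives $\delta\bar w=\delta w$.

A rotation about the $z$ axis multiplies $w$ and ${\cal D}$ by the same phase. The Taylor expansion about $w=0$ therefore reads
\begin{align}
{\cal D}=\sum c_M\,w_M+\sum c_{KLM}\,w_Kw_Lw_M^*+O(w^5)\,,\qquad c_{KLM}=c_{LKM}\,.
\end{align}
For real $w$, the condition ${\cal D}=0$ gives $c_M=0$. The condition $\pa{\cal D}/\pa w_M^*=0$ gives $\sum_{K,L}c_{KLM}w_Kw_L=0$ for all real $w_K$, so that $c_{KLM}=0$. Hence, for any polarization,
\begin{align}
\bar\gamma_{AB}=\gamma_{AB}+O(\gamma^5)\,.
\label{eq:fifth}
\end{align}

\section{Action invariance\label{sec:action}}

Suppose now that two covariant actions describe one theory, $S[\Phi]=\bar S[\bar\Phi]$ up to boundary terms. Their field equations are related by ${\cal E}=\cJ^\dagger\bar{\cal E}$, where the adjoint is taken with the coordinate measure. By \eqref{eq:JJ}, solutions correspond to solutions \cite{TMSK}. About a solution, the operators of the linearized equations then obey the standard relation
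\begin{align}
{\cal H}=\cJ^\dagger\,\bar{\cal H}\,\cJ\,.
\label{eq:hess}
\end{align}
In general this allows the two quadratic actions to look very different, since $\cJ$ contains derivatives. For the graviton, however, we know $\cJ$.

\subsection{Graviton action}

On a solution of the form \eqref{eq:sym} with $f_1,f_2>0$, define $\gamma=\delta g_{xy}/\sqrt{f_1f_2}$. Equation \eqref{eq:main} says that $\bar\gamma=\gamma$. The coefficients of $\cJ$ are independent of $x$ and $y$, so in this sector $\cJ^\dagger$ is also multiplication by $G$. From \eqref{eq:hess}, the quadratic actions per unit coordinate area are then the \textit{same functional},
\begin{align}
S^{(2)}[\gamma]=\bar S^{(2)}[\gamma]\,,
\label{eq:S2}
\end{align}
up to boundary terms. By \eqref{eq:tensor}, the same holds for all tensor modes of an FLRW solution.

For example, suppose that on a flat background
\begin{align}
S^{(2)}=\frac18\int dt\,d^3x\,N_0a^3\left[\cG\,\frac{\dot\gamma_{ij}^2}{N_0^2}-\cF\,\frac{(\pa_k\gamma_{ij})^2}{a^2}\right]\,.
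\label{eq:S2flrw}
\end{align}
The action has this form in every frame, with $a^3\cG/N_0$ and $N_0a\cF$ invariant. Using \eqref{eq:bg},
\begin{align}
\bar\cG=\frac{\alpha_0}{G_0}\,\cG\,,\qquad \bar\cF=\frac{\cF}{\alpha_0G_0}\,.
\label{eq:law}
\end{align}
For $G_0=1$ and $\bar\cG=\bar\cF=1$ we recover the coefficients $\cF=\alpha_0$ and $\cG=1/\alpha_0$ of \cite{DNS}. The freedom to set $\cG$ and $\cF$ to unity was used in \cite{Creminelli}, and \eqref{eq:S2} shows that there is no other. If the tensor equation contains a $k^4$ term, higher time derivatives or a helicity-dependent term in one frame, it contains that term in all frames.

\subsection{Towards an Einstein frame\label{subsec:EF}}

In the notation of \cite{DNS}, the Lagrangian of the Horndeski theory and its GLPV extension \cite{Horndeski,KYY,GLPV13,GLPV14} is
\begin{align}
{\cal L}={}&A_2+A_3K+A_4R^{(3)}+B_4(K_{ij}K^{ij}-K^2)+A_5\Bigl(R^{(3)}_{ij}-\tfrac12R^{(3)}h_{ij}\Bigr)K^{ij}\notag\\
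&+B_5\bigl(K^3-3KK_{ij}K^{ij}+2K^i_jK^j_kK^k_i\bigr)\,,
\label{eq:glpv}
\end{align}
with coefficients depending on $\phi$ and $X$. In the Horndeski case $B_5$ is a non-zero constant times $X^{3/2}G_{5,X}$, where $G_5$ is the quintic function \cite{GLPV13}.

It is known that the quintic term obstructs an Einstein frame within the disformal family \cite{Bettoni,DNS}. Related obstructions exist for perturbative redefinitions at low derivative order \cite{Bordin,deRham}. We now show that the obstruction persists for all invertible transformations.

Call a theory \textit{quadratic} if it is of the form \eqref{eq:glpv} with $B_5=0$, or if its Lagrangian is $f(\phi,X)R$ plus terms of degree at most two in $\nabla_\mu\nabla_\nu\phi$, with coefficients built from $\phi$ and $\phi_{,\mu}$. This includes the Einstein-scalar theory and all quadratic degenerate higher-order theories \cite{Langlois}. \textit{If \eqref{eq:glpv} has a diagonal Bianchi I solution on which, at some instant, $B_5\neq0$ and the expansion is anisotropic, then no invertible transformation defined near that solution maps it to a quadratic theory.}

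\paragraph{Waves along a principal axis.}
The full Horndeski action for perturbations of Bianchi I is given in \cite{Mironov}. The part we need can be derived directly. Keep $N(t)$, $\phi(t)$ and $h_{zz}=a_3^2$ unperturbed, with zero shift, and set
\begin{align}
h_{xx}=a_1^2\cosh\gamma\,,\qquad h_{yy}=a_2^2\cosh\gamma\,,\qquad h_{xy}=a_1a_2\sinh\gamma\,,
\end{align}
where $\gamma=\gamma(t,z)$. The second-order terms of this parametrization do not affect $S^{(2)}$, because the background is a solution. With $H_i=\dot a_i/(Na_i)$, both $\sqrt h$ and $K=H_1+H_2+H_3$ are independent of $\gamma$. Let $\kappa$ be the determinant of the $2\times2$ block $K^A_B$. Then
\begin{align}
&\kappa=H_1H_2-\frac14\left[\frac{\dot\gamma^2}{N^2}+(H_1-H_2)^2\sinh^2\gamma\right]\,,\qquad
R^{(3)}=-\frac{(\pa_z\gamma)^2}{2a_3^2}\,,\\
&K_{ij}K^{ij}-K^2=-2\kappa-2H_3(H_1+H_2)\,.
\end{align}
The combination multiplying $B_5$ is $6\det K^i_j=6H_3\kappa$. The $A_5$ term of $N\sqrt h\,{\cal L}$ equals $-\frac12A_5\pa_t(\sqrt hR^{(3)})$ up to a spatial divergence. Integrating it by parts, we obtain
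\begin{align}
S^{(2)}=\frac14\int dt\,d^3x\,Na_1a_2a_3\left\{\cG_3\left[\frac{\dot\gamma^2}{N^2}+(H_1-H_2)^2\gamma^2\right]-\cF\,\frac{(\pa_z\gamma)^2}{a_3^2}\right\}\,,
\label{eq:S2b}
\end{align}
where
\begin{align}
\cG_i=2B_4-6B_5H_i\,,\qquad \cF=2A_4+\dot A_5/N\,.
\label{eq:Gi}
\end{align}
Waves along the other two axes follow by permuting the indices.

\paragraph{The obstruction.}
In a quadratic theory the three coefficients $\cG_i$ are equal. For $B_5=0$ this is read from \eqref{eq:Gi}. In the other case, $\gamma$ enters the Lagrangian only through
\begin{align}
R=R^{(3)}+K_{ij}K^{ij}+\dots\,,\qquad
\nabla_\mu\nabla_\nu\phi\,\nabla^\mu\nabla^\nu\phi=2XK_{ij}K^{ij}+\dots\,,
\end{align}
where the dots are independent of $\gamma$. The result is again \eqref{eq:S2b}, with a coefficient that does not depend on the axis.

On the other hand, \eqref{eq:S2} makes each $a_1a_2a_3\cG_i/N$ frame independent. By \eqref{eq:bianchi}, $\bar\cG_i=(\alpha/G)\,\cG_i$ with the same factor for all three axes, so that
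\begin{align}
\bar\cG_i-\bar\cG_j=-\frac{6\alpha}{G}\,B_5\,(H_i-H_j)\,.
\end{align}
By assumption the right-hand side is non-zero for some pair of axes. The barred theory is therefore not quadratic, as claimed.

\paragraph{Isotropic solutions.}
The conclusion also holds near any flat FLRW solution with $B_5\neq0$ that is regular in the following sense. Let $L$ be the Lagrangian for diagonal Bianchi I metrics, and require its Hessian with respect to $(N,\dot a_1,\dot a_2,\dot a_3)$ to be non-degenerate. The equations $\pa L/\pa N=0$ and $p_i=a_i\,\pa L/\pa\dot a_i$ can then be solved for $N$ and $\dot a_i$. The dynamics becomes a first-order system for $(a_i,p_i)$ with free initial data, and the scalar equation follows from the Bianchi identity. Since
\begin{align}
p_1-p_2=a_1a_2a_3\,\cG_3\,(H_1-H_2)\,,
\end{align}
data with small $p_1-p_2\neq0$ give anisotropic solutions arbitrarily close to the isotropic one. The domain of the transformation is open, so it contains some of them.

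Thus a Horndeski theory with $G_{5,X}\neq0$ has no Einstein frame near a regular cosmological solution, however many derivatives are allowed. This covers a Gauss-Bonnet coupling $\lambda(\phi)$ with $\lambda_{,\phi}\neq0$, for which $G_5\propto\lambda_{,\phi}\ln X$ \cite{KYY}.

\section{Frame independence\label{sec:frame}}

\subsection{Gravity plus matter}

Let each matter species $\psi_s$ be minimally coupled to its own metric,
\begin{align}
S=S_g[g,\phi]+\sum_sS_s[g^{(s)},\psi_s]\,,
\end{align}
where every $g^{(s)}$ is an invertible transform of $g$. By \eqref{eq:tensor}, all these metrics carry the same tensor perturbation. A gravitational wave changes the distance between two nearby comoving test particles by the fraction $\frac12\gamma_{ij}e^ie^j$, where $e^i$ is their direction of separation. This strain is the same for every species.

This says more than the invariance of an observable under a change of variables, because it compares physically different couplings. No invertible coupling can make the strain seen by one species differ from that seen by another, at any frequency. The analogous statement for scalar perturbations is false, as \eqref{eq:lindis} shows.

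\subsection{Propagation speed of gravitons and photons}

By \eqref{eq:law}, the speed $c_T=\sqrt{\cF/\cG}$ transforms as $\bar c_T=c_T/\alpha_0$. The comoving distance travelled by a graviton and the factor governing its amplitude,
\begin{align}
\int\frac{c_TN_0}{a}\,dt\qquad\text{and}\qquad a^2\sqrt{\cG\cF}\,,
\end{align}
are therefore the same in all frames. A change of $c_T$ between frames is always the effect of a rescaled time, as was argued for pure disformal transformations in \cite{DNS}.

On a Bianchi I background the waves \eqref{eq:S2b} have speeds $c_i=\sqrt{\cF/\cG_i}$, where we take $\cF,\cG_i>0$. They transform as $\bar c_i=c_i/\alpha$, so the ratios $c_1:c_2:c_3$ are invariant. Photons coupled to any invertible transform of $g$ have equal speeds along the three axes, by \eqref{eq:bianchi}. Hence, if $B_5\neq0$ and the expansion is anisotropic, no such coupling can make light and gravitational waves travel together in all directions.

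\section{Conclusions\label{sec:concl}}

We have studied all local covariant transformations with a local inverse, without restricting their form or their finite derivative order. Their action on symmetric configurations is fixed by \eqref{eq:main} up to one function along the Killing directions. As a result, linear tensor modes and their action are exactly frame independent, and linearly polarized plane waves are frame independent at any amplitude. On superhorizon scales with fixed shear axes, the rescaling of time found in \cite{DNS} and a conformal factor exhaust all possibilities. These statements apply equally to invertible transformations that have not yet been constructed.

The invariants also distinguish theories. A modified dispersion relation of the graviton, or a direction-dependent speed, cannot be produced or removed by a change of frame. In this way we showed that the quintic Horndeski theory is inequivalent to every quadratic theory.

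Invariance at all scales and all orders, which holds for pure disformal transformations, fails for the full class: appendix \ref{app:examples} gives a counterexample at second order. We have not determined whether the fifth-order remainder in \eqref{eq:fifth} can be non-zero, or whether \eqref{eq:bianchi} extends to shear with rotating axes.

\appendix

\section{Examples and counterexamples\label{app:examples}}

\paragraph{Second derivatives of the scalar field.}
Write $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$. The family studied in \cite{Minamitsuji21} is
\begin{align}
\bar g_{\mu\nu}=F_0g_{\mu\nu}+F_1\phi_{,\mu}\phi_{,\nu}+F_2\phi_{\mu\nu}+F_3\phi_{,(\mu}X_{,\nu)}+F_4X_{,\mu}X_{,\nu}+F_5\phi_{\mu\rho}\phi^\rho{}_\nu\,,
\end{align}
where the coefficients depend on $\phi$, $X$, $\Box\phi$, $\phi^{,\mu}X_{,\mu}$, $X^{,\mu}X_{,\mu}$ and $\phi_{\mu\nu}\phi^{\mu\nu}$. Suppose it is invertible whenever these six scalars lie in some open set with $X>0$. We show that $F_2=F_5=0$ on all such configurations.

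In an orthonormal frame with time axis along $\phi^{,\mu}$, the six scalars depend only on $\phi$, $X$, $\phi_{00}$, $\phi_{0i}\phi_{0i}$, $\phi_{ii}$ and $\phi_{ij}\phi_{ij}$. Their values are unchanged if we take $\phi_{0i}$ along $z$ and $\phi_{ij}={\rm diag}(\lambda_1,\lambda_2,\lambda_3)$, with $\lambda_i$ anywhere on the circle of given $\sum\lambda_i$ and $\sum\lambda_i^2$. All these data occur at a point of a configuration \eqref{eq:sym}: take $q_{ab}$ flat and $\phi(t,z)$ quadratic, and adjust $\lambda_1$ and $\lambda_2$ through $\dot f_1$ and $\dot f_2$. Equation \eqref{eq:main} then requires
\begin{align}
(\lambda_1-\lambda_2)\bigl[F_2+(\lambda_1+\lambda_2)F_5\bigr]=0\,.
\end{align}
On a circle of non-zero radius, $\lambda_1=\lambda_2$ at only two points, and $\lambda_1+\lambda_2$ is not constant. Hence $F_2=F_5=0$, and the case of zero radius follows by continuity. These are precisely the two terms that changed the tensor modes in \cite{Minamitsuji21}.

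\paragraph{The inverse must be local.}
For a constant length $\ell$, the change $\bar h_{ij}=h_{ij}+\ell^2R^{(3)}_{ij}$ gives $\bar\gamma_{ij}=[1+\ell^2k^2/(2a^2)]\gamma_{ij}$ on a flat background. This can be undone by a non-local operator, or order by order in $\ell^2$, but not with finitely many derivatives. Perturbative redefinitions such as those of \cite{Bordin} are in general outside our class.

\paragraph{There must be only one rank-two tensor.}
Given a second metric $g'$ that is left unchanged, $\bar g_{\mu\nu}=g_{\mu\nu}+\ell^2R_{\mu\nu}[g']$ is invertible and changes the tensor modes of $g$. Here the sector used in section \ref{subsec:sym} contains two fields.

\paragraph{General second-order perturbations are not invariant.}
The change $\bar h_{ij}=h_{ij}+\ell^2\pa_i\ln N\,\pa_j\ln N$, with lapse and shift fixed, belongs to the invertible family of \cite{TMM}. It shifts the second-order tensor perturbation by the transverse traceless part of $\ell^2\pa_in\,\pa_jn/a^2$. This is non-zero for two scalar modes with non-parallel wave vectors. It vanishes for plane-symmetric configurations and is $O(\epsilon^2)$ on superhorizon scales, in agreement with section \ref{subsec:NL}.

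\section{Example of an observable: Black hole shadow}

Equation \eqref{eq:main} does not need a timelike scalar gradient. Consider
\begin{align}
ds^2=-U(r)\,dt^2+Y(r)\,dr^2+C(r)\left(d\theta^2+\sin^2\theta\,d\varphi^2\right)\,,
\end{align}
with scalar fields depending only on $r$, and an invertible transformation that is regular and keeps $\pa_t$ timelike throughout the static region. This is of the form \eqref{eq:sym} with $u^a=(r,\theta)$ and $(x,y)=(t,\varphi)$. Therefore
\begin{align}
\bar C/\bar U=C/U\,.
\end{align}

A light ray with impact parameter $b$ can reach only the region $C/U\geq b^2$, and photon spheres are the critical points of $C/U$. A static observer sees the ray at an angle $\vartheta$ from the radial direction, with $\sin^2\vartheta=b^2U/C$. The angular radius of the shadow seen from a given point is thus the same whether light couples to $g$ or to $\bar g$. By the last equality in \eqref{eq:main}, the frame-dragging rate $-g_{t\varphi}/g_{\varphi\varphi}$ is also the same to first order in the rotation. The argument does not apply to a time-dependent scalar such as $\phi=qt+\psi(r)$, which breaks the required symmetries.

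\end{document}
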